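\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}[1]{{}^{t}#1}
\title[Faltings' Delta-Invariant of Abelian Varieties]{Faltings' Delta-Invariant of Principally Polarised Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
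\begin{abstract}
Wilms' formula writes Faltings' $\delta$-invariant of a Riemann surface as an explicit constant plus non-negative terms. We prove a formula of this kind for all indecomposable principally polarised complex abelian varieties. It extends Wilms' lower bound for $\delta$ to Prym varieties and to all dimensions $g\le14$. We also compute $\delta$ and the Zhang--Kawazumi invariant $\varphi$ up to $o(g)$ for most abelian varieties of large dimension $g$. It follows that the minimum of $\delta$ is $-g\log g+O(g)$ and that $\varphi$ is typically negative, which answers a question of Wilms.
\end{abstract}
\maketitle

\section{Introduction}
The invariant $\delta$ is the archimedean term in Faltings' Noether formula \cite{Fal84}. Wilms \cite{Wil17} expressed it by an integral of the theta function and the Zhang--Kawazumi invariant $\varphi$. This gave him a lower bound for $\delta$ and a canonical extension of $\delta$ and $\varphi$ to abelian varieties. He left open whether the extensions satisfy the bounds known for Jacobians. We show that they do not, and we prove a formula and a lower bound that hold on the whole moduli space of indecomposable abelian varieties.

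\subsection{Results}
Let $(A,\Theta)$ be an indecomposable principally polarised complex abelian variety of dimension $g\ge2$ with flat K\"ahler form $\nu$. We have the probability measures $dx=\nu^g/g!$ on $A$ and $\sigma=\nu^{g-1}/g!$ on $\Theta$. With the functions $\|\theta\|$, $\|d\theta\|$ and $\|\eta\|$ of Section \ref{secinv}, put
$$H=\int_A\log\|\theta\|\,dx,\qquad I=-2H-\tfrac g2\log2,\qquad \Lambda=\int_\Theta\log\|\eta\|\,d\sigma.$$
Jensen's inequality gives $I>0$. The extended invariants are
\begin{equation}\label{defdelta}
\begin{split}
\delta(A,\Theta)&=2(g-7)H-2\Lambda-4g\log2\pi,\\
\varphi(A,\Theta)&=(g+5)H-\Lambda+2g\log2\pi.
\end{split}
\end{equation}
On Jacobians they agree with the invariants of the curve \cite[Theorem 1.3]{Wil17}. Wilms' main theorem \cite[Theorem 1.1]{Wil17} reads
\begin{equation}\label{wilms}
\delta=12I+2\varphi-2g\log 2\pi^4,
\end{equation}
and $\varphi>0$ gives $\delta>-2g\log2\pi^4$ for Jacobians. For other abelian varieties \eqref{wilms} holds by definition, but the sign of $\varphi$ was unknown. Wilms asked whether $\varphi(A,\Theta)$ is always positive \cite[Section 6.1]{Wil17}.

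We replace $\varphi$ by two other invariants. Let $\gamma$ be Euler's constant and set
$$\kappa_g=\gamma+\frac{g\log g}{g-1},\qquad d_g=g!\,(2\pi)^{2g}e^{-(g+1)\kappa_g}.$$
Let $\cG\colon\Theta\dashrightarrow\mathbf P^{g-1}$ be the Gauss map, $\mu_{\mathrm{FS}}$ the Fubini--Study probability measure, and $J$ the density of $\cG^*\mu_{\mathrm{FS}}/\deg\cG$ with respect to $\sigma$. We define the \emph{energy} of $\Theta$ and the \emph{entropy} of $\cG$ by
$$\cE=\kappa_g+\log\pi+2H-2\int_\Theta\log\|d\theta\|\,d\sigma,\qquad \cK=-\int_\Theta\log J\,d\sigma.$$

\begin{Thm}\label{main}
Every indecomposable principally polarised complex abelian variety of dimension $g\ge2$ satisfies $\cE\ge0$, $\cK\ge0$ and
$$\delta(A,\Theta)=8I+(g+1)\cE+\cK+\log\frac{d_g}{\deg\cG}-2g\log2\pi^4.$$
\end{Thm}
The identity is a short computation. The substance of the theorem is the inequality $\cE\ge0$, whose constant is optimal up to $o(1)$ by Theorem \ref{typical} below. The first consequence is a lower bound for $\delta$.

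\begin{Cor}\label{corbound}
For $(A,\Theta)$ as in Theorem \ref{main} we have
$$\delta(A,\Theta)>\log\frac{d_g}{\deg\cG}-2g\log2\pi^4\ge-(g+1)\kappa_g-6g\log\pi.$$
Moreover, the sets $\{\delta\le c\}$ are compact in the moduli space $\cA_g^{\mathrm{ind}}$ of indecomposable principally polarised abelian varieties.
\end{Cor}
Thus $\delta$ tends to $+\infty$ in every degeneration. This answers, for $\delta$, a second question in \cite[Section 6.2]{Wil17}. The number $d_g$ grows like $g^{-3/2}(8.154\ldots)^g$, while the Gauss degree of a general Prym variety grows like $g^{-3/2}8^g$. This leads to the next corollary.

\begin{Cor}\label{corprym}
The bound $\delta(A,\Theta)>-2g\log2\pi^4$ holds on all of $\cA_g^{\mathrm{ind}}$ if $2\le g\le14$. For every $g\ge2$ it holds on the closure in $\cA_g^{\mathrm{ind}}$ of the locus of Prym varieties of \'etale double covers.
\end{Cor}

Next, we equip the moduli space $\cA_g$ with Siegel's invariant probability measure. We say that $F=o(a_g)$ \emph{in probability} if, for every $\varepsilon>0$, the measure of $\{|F|>\varepsilon a_g\}\subseteq\cA_g$ tends to $0$ as $g\to\infty$.

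\begin{Thm}\label{typical}
In probability we have $I=\gamma+o(1)$, $\cE=o(1)$, $\cK=g+o(g)$ and
\begin{align*}
\delta(A,\Theta)&=-g\log g+(1-\gamma-6\log\pi)g+o(g),\\
\varphi(A,\Theta)&=-\tfrac12g\log g+\left(\tfrac{1-\gamma}2+\log2\pi\right)g+o(g).
\end{align*}
\end{Thm}

Together with Corollary \ref{corbound} this immediately gives the order of the minimum of $\delta$ and a negative answer to Wilms' question.

\begin{Cor}\label{cormin}
As $g\to\infty$ we have
$$-O(\log g)\le\min_{\cA_g^{\mathrm{ind}}}\delta+g\log g+(\gamma+6\log\pi)g\le g+o(g).$$
Both $\varphi>0$ and $\delta>-2g\log2\pi^4$ fail on a subset of $\cA_g^{\mathrm{ind}}$ whose measure tends to $1$.
\end{Cor}

The recent progress on $\delta$ and $\varphi$ concerns curves. Yu--Yuan--Zhou \cite{YYZ26} found an explicit positive lower bound for $\varphi(X)$, and Wilms \cite{Wil26} improved it to $\varphi(X)>g-2\log g$ for $g\ge3$. For Jacobians of large genus this gives a better bound than Corollary \ref{corbound}. Jorgenson--Kramer--Smajlovi\'c--Spilioti \cite{JKSS26} study $\delta$ for random Riemann surfaces, where it is linear in $g$. These methods use the curve itself, and we know of no earlier lower bound for $\delta$ on $\cA_g^{\mathrm{ind}}$ for $g\ge4$.

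Three points remain open. We do not determine the linear term of $\min\delta$, although we expect the upper bound in Corollary \ref{cormin} to be sharp. We do not determine the first dimension in which $\varphi$ takes a negative value. Finally, Theorem \ref{main} bounds $\varphi+2I$ from below, but we do not know whether $\varphi$ itself is bounded below for each $g$.

\subsection{Main ideas of the proof}
\paragraph{The energy bound.}
If we start a Brownian motion of $A$ from the measure $\sigma$, the mean of $\log\|\theta\|$ never exceeds $H$. The same positivity underlies Elkies' bound for Green functions \cite[Section VI.5]{Lan88}. We split the motion into a Brownian motion on $\Theta$ and a normal part that is conditionally Gaussian. This splitting is inspired by Klartag's work on tubes around analytic sets \cite{Kla18}. Plurisubharmonicity, applied once to each part, bounds the mean from below in terms of $\|d\theta\|$.

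\paragraph{Large dimension.}
By a case of the Siegel--Weil formula \cite{Wei65}, which we prove directly, the derivatives of $\theta$ have nearly Gaussian moments when $g$ is large. For the distribution of such theta functions in fixed dimension see \cite{GMO26}. Hence $\eta$ resembles the determinant of a Gaussian symmetric matrix, whose size accounts for the term $g\log g$. Moments alone do not control the logarithm of a determinant. We bound the small singular values by an integration by parts in the moduli directions, modelled on the Schwinger--Dyson equations for random matrices. We then control the remaining exceptional set by the heat kernel comparison of Cheng--Li--Yau \cite{CLY84}.

\subsection{Overview}
Section \ref{secinv} fixes the notation. In Section \ref{secmain} we prove Theorem \ref{main} and Corollaries \ref{corbound} and \ref{corprym}. Section \ref{secint} treats integrals over $\Theta$ and over the moduli space, and Section \ref{seclarge} contains the proof of Theorem \ref{typical}.

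\section{Invariants}\label{secinv}
\subsection{Theta functions}
Let $A=\C^g/(\Z^g+\Omega\Z^g)$ and $Y=\operatorname{Im}\Omega$, and let $\Theta$ be the divisor of the Riemann theta function $\theta$. In the coordinates $w=Y^{-1/2}z$ we have $\nu=\frac i2\sum dw_j\wedge d\bar w_j$ and $A=\C^g/L$ for a lattice $L$ of covolume $1$. Put
$$f(w)=2^{g/4}(\det Y)^{1/4}\exp(\pi\,\tp ww/2)\,\theta(Y^{1/2}w).$$
Throughout, $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor, and $h_-=\max(-h,0)$. The function $\|\theta\|$ on $A$ and the functions $\|d\theta\|$ and $\|\eta\|$ on $\Theta$ are given by
\begin{gather*}
\|\theta\|^2=2^{-g/2}e^{-\pi|w|^2}|f|^2,\qquad \|d\theta\|^2=2^{-g/2}e^{-\pi|w|^2}|\nabla f|^2,\\
\|\eta\|^2=\left(2^{-g/2}e^{-\pi|w|^2}\right)^{g+1}\left|\det\begin{pmatrix}0&\tp\nabla f\\ \nabla f&\nabla^2f\end{pmatrix}\right|^2,
\end{gather*}
where $\nabla f$ and $\nabla^2f$ consist of the holomorphic derivatives. This agrees with \cite[Section 2.1]{Wil17}. The function $\|\eta\|$ vanishes identically if and only if $(A,\Theta)$ is decomposable \cite[Corollary 3.2]{dJo10}. Otherwise $1\le\deg\cG\le g!$, and $\deg\cG=g!$ if $\Theta$ is smooth \cite[Section 2]{CGS17}. The divisor $\Theta$ is smooth outside a proper subvariety of $\cA_g$ \cite{AM67}.

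We write $u=\log(2^{g/2}\|\theta\|^2)$ and $u_1=\log(2^{g/2}\|d\theta\|^2)$. Then $\int e^udx=1$, $I=-\int u\,dx$ and
\begin{equation}\label{energy}
\cE=\kappa_g+\log\pi+\int_A u\,dx-\int_\Theta u_1\,d\sigma.
\end{equation}
Let $\Delta=\frac1\pi\sum_j\partial^2/\partial w_j\partial\bar w_j$, and let $\Delta_\Theta$ be the Laplacian on the smooth part of $\Theta$ with the same normalisation. The heat kernel of $\Delta$ is $p_t(w)=t^{-g}\sum_{\lambda\in L}e^{-\pi|w+\lambda|^2/t}$. The Poincar\'e--Lelong formula gives
\begin{equation}\label{PL}
\Delta u=g(\sigma-1).
\end{equation}

\subsection{Continuity}
The next lemma will reduce the energy bound to smooth theta divisors.
\begin{Lem}\label{continuity}
The functions $H$ and $\cE$ are finite and continuous on $\cA_g$, and $\Lambda\colon\cA_g\to[-\infty,\infty)$ is upper semicontinuous.
\end{Lem}
\begin{proof}
The function $\log|f|\in L^1_{\mathrm{loc}}(\C^g)$ depends continuously on $\Omega$. By \eqref{PL} the measure $\sigma$ varies weakly continuously. This proves the claims on $H$ and $\Lambda$. For $\cE$ it suffices to bound $\log|\nabla f|$ in $L^2_{\mathrm{loc}}(\sigma)$, locally uniformly in $\Omega$.

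Fix $\Omega$ and a zero of $f$. Choose unitary coordinates centred there, such that $f$ does not vanish identically on any axis. The measure $g\sigma$ is the sum over $j$ of the pullbacks of Lebesgue measure under the projection forgetting $w_j$. By the Weierstrass preparation theorem this projection is locally a finite covering, also for nearby $\Omega$. The product of $\partial f/\partial w_j$ over its fibres is a holomorphic function $F_j$ of the other variables. It depends continuously on $\Omega$, and it is not identically zero since $\Theta$ is reduced. Hence $\log|F_j|$ is bounded in $L^2_{\mathrm{loc}}$ for nearby $\Omega$. As $\nabla f$ is locally bounded, we have $\bigl|\log|\nabla f|\bigr|\le\bigl|\log|F_j|\bigr|+O(1)$ on $\Theta$, and the claim follows.
\end{proof}

\section{The formula for the delta invariant}\label{secmain}
\subsection{The energy of the theta divisor}
\begin{Pro}\label{energybound}
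Every principally polarised complex abelian variety of dimension $g\ge2$ satisfies $\cE\ge0$.
\end{Pro}
\begin{proof}
By Lemma \ref{continuity} we may assume that $\Theta$ is smooth. Let $n=\overline{\nabla f}/|\nabla f|$ be the unit normal and $\Pi$ the orthogonal projection onto $\C n$. Let $a_t$ be the diffusion on $\Theta$ with generator $\Delta_\Theta$ and initial law $\sigma$, lifted to $\C^g$. It is stationary on $\Theta$. Holomorphic functions are harmonic on $\Theta$, and $\Delta_\Theta(w_j\bar w_k)=\frac1\pi(1-\Pi)_{jk}$. Thus $a_t$ is a martingale whose coordinates have brackets
$$d\langle a^j,a^k\rangle=0,\qquad d\langle a^j,\bar a^k\rangle=\tfrac1\pi(1-\Pi(a_t))_{jk}\,dt.$$
Take an independent Brownian motion $\mathsf B$ in $\C^g$ with generator $\Delta$ and put $b_t=\int_0^t\Pi(a_r)\,d\mathsf B_r$. By L\'evy's theorem, $a_t+b_t$ is a Brownian motion with generator $\Delta$. At time $T=\frac{\log g}{g-1}$ its law on $A$ is $p_T*\sigma$. Writing $\tilde u=p_{T/2}*u$, we get from \eqref{PL}
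\begin{equation}\label{upper}
\E\,u(a_T+b_T)=\int_Au\,dx+\frac1g\int_A\tilde u\,\Delta\tilde u\,dx\le\int_Au\,dx.
\end{equation}

Now condition on the path $a$. Then $b_T$ is a circularly symmetric complex Gaussian vector with covariance $\frac1\pi\int_0^T\Pi(a_r)dr$. In particular, $\pi|a_T+b_T|^2$ has conditional mean $\pi|a_T|^2+T$. Since $f(a_T)=0$, the function $\zeta\mapsto f(a_T+\zeta b_T)/\zeta$ is entire. Hence the mean of $\log|f(a_T+\zeta b_T)|^2$ over $|\zeta|=1$ is at least $\log|\partial_{b_T}f(a_T)|^2$, where $\partial_vf=\sum v_j\,\partial f/\partial w_j$. A circularly symmetric Gaussian $N\in\C$ satisfies $\E\log|N|^2=\log\E|N|^2-\gamma$. We conclude that
\begin{equation}\label{lower}
\E\,u(a_T+b_T)\ge\E\log\int_0^Te^{h_r}dr-\log\pi-\gamma-T,
\end{equation}
where $h_r=\log|\partial_{n(a_r)}f(a_T)|^2-\pi|a_T|^2$.

For fixed $v$ the function $\phi_v=\log|\partial_vf|^2-\pi|w|^2$ descends to $\Theta$, and $\Delta_\Theta\log(e^{\phi_v}+\varepsilon)\ge-(g-1)$ for all $\varepsilon>0$. We apply the Markov property at time $r$ with $v=n(a_r)$ and let $\varepsilon\to0$. Since $\phi_{n(a_r)}(a_r)=u_1(a_r)$, stationarity gives
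$$\E\,h_r\ge\int_\Theta u_1\,d\sigma-(g-1)(T-r).$$
By the choice of $T$, the function $\rho(r)=ge^{-(g-1)(T-r)}$ is a probability density on $[0,T]$. Jensen's inequality yields
$$\E\log\int_0^Te^{h_r}dr\ge\int_0^T\rho(r)\left(\E\,h_r-\log\rho(r)\right)dr\ge\int_\Theta u_1\,d\sigma-\log g.$$
As $\gamma+\log g+T=\kappa_g$, the proposition follows from \eqref{energy}, \eqref{upper} and \eqref{lower}.
\end{proof}

\subsection{Main result}
\begin{proof}[Proof of Theorem \ref{main}]
At a smooth point of $\Theta$ choose unitary coordinates with $\nabla f=(0,\dots,0,c)$, and let $M$ be the upper left block of $\nabla^2f$ of size $g-1$. The determinant defining $\|\eta\|$ is $-c^2\det M$. In the standard affine chart of $\mathbf P^{g-1}$ the differential of $\cG$ is $M/c$, and $\mu_{\mathrm{FS}}$ has density $(g-1)!/\pi^{g-1}$ at the origin. The Riemannian measure of $\Theta$ is $g\sigma$. Therefore
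\begin{equation}\label{jacobian}
J=\frac{g!}{\deg\cG}\cdot\frac{\|\eta\|^2}{\pi^{g-1}\|d\theta\|^{2g+2}}.
\end{equation}
Integrating the logarithm, we obtain
$$2\Lambda=(g+1)(2H+\kappa_g-\cE)+2g\log\pi-\cK-\log\frac{g!}{\deg\cG}.$$
We insert this in \eqref{defdelta} and use $-16H=8I+4g\log2$ to get the formula. Since $\int J\,d\sigma=1$, Jensen's inequality gives $\cK\ge0$, and $\cE\ge0$ is Proposition \ref{energybound}.
\end{proof}

\subsection{Lower bounds}
\begin{proof}[Proof of Corollary \ref{corbound}]
The inequalities follow from $I>0$ and $\deg\cG\le g!$. Formula \eqref{defdelta} extends $\delta$ by $+\infty$ to the decomposable locus, and this extension is lower semicontinuous by Lemma \ref{continuity}. So $\{\delta\le c\}$ is closed in $\cA_g$. By Theorem \ref{main}, $I$ is bounded on this set. For Siegel reduced $\Omega$, the sum $\log\det Y+H$ is bounded above in terms of $g$ by \cite[Section 5.5]{Wil17}. Hence $\det Y$ is bounded, and the set is compact.
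\end{proof}

\begin{proof}[Proof of Corollary \ref{corprym}]
We have to show that $\deg\cG\le d_g$. The function
$$\log\frac{d_g}{g!}=2g\log2\pi-(g+1)\gamma-(g+2)\log g-\frac{2\log g}{g-1}$$
is concave for real $g\ge2$. Its values at $2$ and $14$ are $1.46\ldots$ and $0.17\ldots$. This settles the case $g\le14$.

Let $g\ge15$. By Verra \cite{Ver01}, the Gauss degree of a general Prym variety of dimension $g$ is $2^{g-2}$ plus the degree of the variety of quadrics of rank at most $3$ in $\mathbf P^g$. By \cite{HT84} the latter degree is
$$\prod_{j=0}^{g-3}\binom{g+1+j}{g-2-j}\Big/\binom{2j+1}{j}=\frac{2^{g-2}}g\binom{2g-2}{g-1};$$
indeed, both sides equal $4$ for $g=3$ and are multiplied by $\frac{4(2g-1)}{g+1}$ when $g$ increases by one. The loci $\{\deg\cG\le d\}$ are closed in $\cA_g$ by Codogni--Kr\"amer \cite{CK22}. Using $\binom{2n}n\le4^n/\sqrt{\pi n}$, we get $\deg\cG\le\frac1{16}8^gg^{-3/2}$ on the closure of the Prym locus. On the other hand, $g!\ge\sqrt{2\pi g}\,(g/e)^g$ and $g^{2/(g-1)}\le4$ give
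$$d_g\ge\tfrac14\sqrt{2\pi}\,e^{-\gamma}\left(4\pi^2e^{-1-\gamma}\right)^gg^{-3/2}>\tfrac138^gg^{-3/2}.\qedhere$$
\end{proof}

\section{Integrals}\label{secint}
\subsection{Integrals over the theta divisor}
Put $\vartheta=\sum_{\lambda\in L}e^{-\pi|\lambda|^2}$. The Fourier coefficients of $p_1$ are positive, so $p_1\le p_1(0)=\vartheta$.

\begin{Lem}\label{heat}
Assume that $\Theta$ is smooth.
\begin{enumerate}
\item[(a)] For $0<t\le1$ we have $\|p_t*\sigma\|_{L^2(A)}^2\le\sup(p_t*\sigma)\le\vartheta/t$.
\item[(b)] Every real $h\in C^2(A)$ satisfies $\int h\,d\sigma\le\vartheta^{1/2}(\|h\|_{L^2(A)}+2\|\Delta h\|_{L^2(A)})$.
\item[(c)] Every real $\phi\in C^2(\Theta)$ with $\sigma(\phi\ne0)\le1/(2g\vartheta)$ satisfies
$$\int_\Theta|\phi|\,d\sigma\le4g\vartheta\int_\Theta(\Delta_\Theta\phi)_-\,d\sigma.$$
\end{enumerate}
\end{Lem}
\begin{proof}
Put $k_t(x,y)=gt\,p_t(x-y)$. This is a sum of translates of $k=gt^{1-g}e^{-\pi|y-x|^2/t}$. As a function of $y\in\Theta$, the latter satisfies
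$$(\partial_t-\Delta_\Theta)k=\pi t^{-2}|\Pi(y)(y-x)|^2k\ge0,$$
where $\Pi$ is the projection onto the normal line. Hence every non-negative $\psi\in C^2(\Theta)$ satisfies
\begin{equation}\label{monotone}
\frac d{dt}\int_\Theta k_t(x,\cdot)\psi\,d\sigma\ge\int_\Theta k_t(x,\cdot)\Delta_\Theta\psi\,d\sigma.
\end{equation}
For $\psi=1$ we get $\int k_t(x,\cdot)d\sigma\le g\vartheta$ for $t\le1$. This proves (a), as $p_t*\sigma$ has mean $1$. Part (b) follows from (a) and $h=p_1*h-\int_0^1p_t*\Delta h\,dt$.

For (c) take $\psi=(\phi^2+\varepsilon)^{1/2}$, so that $\Delta_\Theta\psi\ge-|\Delta_\Theta\phi|$. If $x\in\Theta$, then $\int k_t(x,\cdot)\psi\,d\sigma\to\psi(x)$ as $t\to0$. We integrate \eqref{monotone} and let $\varepsilon\to0$:
$$|\phi(x)|\le g\vartheta\int_\Theta|\phi|\,d\sigma+\int_0^1\int_\Theta k_t(x,\cdot)|\Delta_\Theta\phi|\,d\sigma\,dt.$$
Integration over $\{\phi\ne0\}$ gives $\int|\phi|\,d\sigma\le2g\vartheta\int|\Delta_\Theta\phi|\,d\sigma$. Finally, $\Delta_\Theta\phi$ has mean zero.
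\end{proof}

\subsection{Derivatives of theta functions}\label{secjacobi}
We recall the standard description of $\theta$ by the Weil representation, see \cite[Section 8]{Mum91} and \cite[Chapters 1 and 4]{Fol89}. Give $\C[z_1,\dots,z_g]$ the Hermitian product for which the monomials are orthogonal and $\|z^\alpha\|^2=\alpha!$. The inverse Bargmann transform $P\mapsto h_P$ maps this space isometrically to the span of the Hermite functions in $L^2(\R^g)$.

Let $\mathsf G$ be the semidirect product of the metaplectic group and the Heisenberg group with centre $U(1)$. It acts unitarily on $L^2(\R^g)$, and the stabiliser $\Gamma$ of the distribution $\sum_{n\in\Z^g}\delta_n$ is a lattice. On $\cX=\Gamma\backslash\mathsf G$ we have the functions
$$\xi(P)(\Gamma\mathsf g)=\sum_{n\in\Z^g}(\mathsf g h_P)(n).$$
The quotient of $\cX$ by the standard maximal compact subgroup of $\mathsf G$ parametrises triples $(A,\Theta,x)$ with $x\in A$. We call a function on $\cX$ \emph{invariant} if it descends to this quotient. At a point over $(A,\Theta,x)$ we have, up to a common phase and a unitary change of variables,
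\begin{equation}\label{jets}
\xi(z^\alpha)=\pi^{-|\alpha|/2}\partial^\alpha f_x(0),\qquad f_x(w)=f(x+w)e^{-\pi\,\tp{\bar x}w-\pi|x|^2/2}.
\end{equation}
From now on $\PP$ and $\E$ refer to the Haar probability measure of $\cX$. It lifts the measure given by Siegel's measure on $\cA_g$ and by $dx$ on the fibres. Replacing $dx$ by $\sigma$, we obtain $\PP_\Theta$ and $\E_\Theta$. Both lifts are invariant under the maximal compact subgroup.

The complexified Lie algebra of $\mathsf G$ provides divergence-free vector fields $X_a$ and $X_{ab}$ on $\cX$ for $1\le a,b\le g$. They and their complex conjugates act by
\begin{equation}\label{fields}
\begin{aligned}
X_a\xi(P)&=\xi(z_aP),&\bar X_a\xi(P)&=-\xi(\partial_aP),\\
X_{ab}\xi(P)&=\xi(z_az_bP),&\bar X_{ab}\xi(P)&=-\xi(\partial_a\partial_bP).
\end{aligned}
\end{equation}
On invariant functions $X_a$ acts as $\pi^{-1/2}\partial/\partial w_a$.

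Let $\xi_k$ be the tensor $(\xi(z_{a_1}\cdots z_{a_k}))_{1\le a_1,\dots,a_k\le g}$. With $z_0=1$ we put
$$V_k=g^{-k}|\xi_k|^2,\qquad B=(\xi(z_iz_j))_{0\le i,j\le g},\qquad W=\log\det(B^*B/g).$$
The functions $V_k$ and $W$ are invariant, and $V_0=e^u$. On a smooth theta divisor, \eqref{jacobian} and \eqref{jets} give
\begin{equation}\label{translate}
u_1=\log(\pi gV_1),\qquad\log J=W-(g+1)\log V_1.
\end{equation}
From $V_0(x+w)=|f_x(w)|^2e^{-\pi|w|^2}$ we get, for smooth $\Phi$,
\begin{equation}\label{stein}
\tfrac1g\Delta\Phi(V_0)=V_1\left(\Phi'(V_0)+V_0\Phi''(V_0)\right)-V_0\Phi'(V_0).
\end{equation}
In particular, the measures
\begin{equation}\label{sigmaeps}
\sigma_\varepsilon=\frac{\varepsilon V_1}{(V_0+\varepsilon)^2}\,dx=\left(\frac{V_0}{V_0+\varepsilon}+\frac1g\Delta\log(V_0+\varepsilon)\right)dx
\end{equation}
have mass at most $1$. By \eqref{PL} they converge weakly to $\sigma$ as $\varepsilon\to0$.

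\subsection{Moments}
\begin{Pro}\label{moments}
Let $g\ge2k+3$, and let $P_1,\dots,P_k,Q_1,\dots,Q_k$ be polynomials of norm $1$. Then
$$\biggl|\E\prod_{j=1}^k\xi(P_j)\overline{\xi(Q_j)}-\sum_{\tau\in\mathrm{Sym}(k)}\prod_{j=1}^k\langle P_j,Q_{\tau(j)}\rangle\biggr|\le8^kk!\,2^{1-g}.$$
\end{Pro}
\begin{proof}
In this proof $g$ and the polynomials are fixed. For $0<t\le1$ consider the points of $\cX$ at which
$$\xi(P)=t^{g/2}\sum_{n\in\Z^g}h_P(t(n+y))\exp(\pi i\,\tp nSn+2\pi i\,\tp nx),$$
where $x,y\in[0,1]^g$ and $S$ is symmetric with entries in $[0,2]$. The pair $(x,y)$ runs through the abelian variety with period matrix $S+it^21_g$, and $S$ runs through a closed horosphere in $\mathrm{Sp}_{2g}(\Z)\backslash\mathrm{Sp}_{2g}(\R)$. These horospheres equidistribute as $t\to0$, see \cite[Section 2.2]{KM96}. Thus our points equidistribute in $\cX/U(1)$.

Let $h=\bigotimes h_{P_j}$ and $h'=\bigotimes h_{Q_j}$, viewed as functions on $\R^{g\times k}$, and let $\mathbf 1=\tp(1,\dots,1)\in\Z^k$. The average of the product in the proposition over $S$, $x$ and $y$ is
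$$t^{gk}\int_{[0,1]^g}\sum_{N,M}h(t(N+y\,\tp{\mathbf 1}))\,\overline{h'(t(M+y\,\tp{\mathbf 1}))}\,dy,$$
where $N,M\in\Z^{g\times k}$ satisfy $N\,\tp N=M\,\tp M$ and $N\mathbf 1=M\mathbf 1$. These conditions say that the rows of $(N,M)$ and the vector $(\mathbf 1,\mathbf 1)$ span a totally isotropic subspace $U\subseteq\Q^{2k}$ for the form $|n|^2-|m|^2$. Let $r=\dim U\le k$, and let $\det U$ be the covolume of $U\cap\Z^{2k}$.

If the points of $U\cap\Z^{2k}$ of norm at most $\rho$ span $U$, their number is $O(\rho^r/\det U)$. Summing over dyadic $\rho$, we see that the pairs $(N,M)$ belonging to $U$ contribute $O(t^{g(k-r)}(\det U)^{-g})$, uniformly in $U$. By Schmidt \cite{Sch68} there are $O(\rho^{2k})$ rational subspaces with $\det U\le\rho$. So $\sum_U(\det U)^{-g}$ converges for $g>2k$, and we may let $t\to0$ for each $U$ separately.

Only the subspaces with $r=k$ survive. They are the graphs of the matrices $R\in\mathrm O_k(\Q)$ with $R\mathbf 1=\mathbf 1$. The contribution of such a graph is a Riemann sum, from which a proper algebraic cone is omitted. Its limit is
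$$d(R)^{-g}\int_{\R^{g\times k}}h(N)\overline{h'(N\,\tp R)}\,dN,\qquad d(R)=[\Z^k:\Z^k\cap R^{-1}\Z^k].$$
The same argument bounds the averages of $|\xi(P)|^{2k+2}$ uniformly in $t$. By uniform integrability, the sum of these limits is the expectation we want.

The matrices with $d(R)=1$ are the permutation matrices, and they give the main term. Each integral has absolute value at most $1$. A lattice of rank $k$ has at most $d^k$ sublattices and at most $d^k$ superlattices of index $d$. The lattice $R^{-1}\Z^k$ determines $R$ up to a signed permutation. Hence at most $2^kk!\,d^{2k}$ matrices have $d(R)=d$, and $\sum_{d\ge2}d^{2k-g}\le2^{2k+1-g}$ completes the proof.
\end{proof}

The main term is the corresponding moment in the \emph{Gaussian model}, where the $\xi(z^\alpha)/\sqrt{\alpha!}$ are independent standard complex Gaussians. Monomials of different degrees in $\xi$ and $\bar\xi$ have mean zero in both settings. We will use the proposition in the following form.

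\begin{Cor}\label{transfer}
Let $1\le p=O(g^{4/5})$, and let $F$ be a polynomial of degree $O(p)$ in the entries of $\xi_0,\dots,\xi_7$ and their conjugates, with coefficients of size $g^{O(p)}$. For large $g$, the mean $\E F$ differs from its value in the Gaussian model by at most $2^{-g/2}$.
\end{Cor}

The Fourier coefficients of $V_0$ on $A$ have absolute values $e^{-\pi|\lambda|^2/2}$ for $\lambda\in L$. By Parseval's formula,
\begin{equation}\label{meantheta}
\E\,\vartheta=\E\,V_0^2=2+o(1).
\end{equation}

\section{The case of large dimension}\label{seclarge}
In this section $g$ is large, and implied constants do not depend on $g$. We call a quantity \emph{negligible} if it is $O(g^{-N})$ for every fixed $N$.

\subsection{Typical points}
For unit vectors $v,v'\in\C^{g+1}$ define
$$P_{v,v'}=\Bigl(\sum_{i=0}^gv_iz_i\Bigr)\Bigl(\sum_{j=0}^gv'_jz_j\Bigr)-v_0v'_0,\qquad T(v,v')=\left(\xi(z_az_bP_{v,v'})\right)_{1\le a,b\le g},$$
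$$q(v,v')=g^{-4}\left(|T(v,v')|^2|\xi_2|^2-|\langle T(v,v'),\xi_2\rangle|^2\right)-\|P_{v,v'}\|^2.$$
Let $\mu_{\mathrm{MP}}=\frac1{2\pi}\sqrt{(4-s)/s}\,ds$ be the Marchenko--Pastur law on $[0,4]$. It satisfies $\int\log s\,d\mu_{\mathrm{MP}}=-1$. Let $d_{\mathrm{MP}}$ be the bounded Lipschitz distance between $\mu_{\mathrm{MP}}$ and the eigenvalue distribution of $\xi_2^*\xi_2/g$. We measure the deviation from typical behaviour by the invariant function
$$\beta=\max\Bigl\{\max_{1\le k\le4}|V_k-1|,\ \ g^{-1/2}\|\xi_2\|_{\mathrm{op}}-2.9,\ \ d_{\mathrm{MP}},\ \ \max_{v,v'}|q(v,v')|\Bigr\}.$$

\begin{Lem}\label{good}
For every fixed $c>0$ the probability $\PP(\beta>c)$ is negligible.
\end{Lem}
\begin{proof}
For each term we bound a moment in the Gaussian model and then apply Corollary \ref{transfer} and Markov's inequality. For $V_k-1$ moments of fixed order suffice.

In the Gaussian model $\xi_2=(M_1+iM_2)/\sqrt2$ for independent GOE matrices $M_1,M_2$. We use standard facts about them from \cite{AGZ10}. The mean of $\frac1g\tr(\xi_2^*\xi_2/g)^k$ tends to the $k$-th moment of $\mu_{\mathrm{MP}}$, and its central moment of fixed order $2n$ is $O(g^{-2n})$. This handles $d_{\mathrm{MP}}$. Let $p$ be an even integer closest to $g^{4/5}$. By Gaussian concentration, the $L^{2p}$-norm of $\|M_j\|_{\mathrm{op}}$ is $(2+o(1))\sqrt g$. So the mean of $\tr(\xi_2^*\xi_2/g)^p$ is at most $(2\sqrt2+o(1))^{2p}$. This handles the operator norm, since $2\sqrt2<2.9$.

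It remains to treat $q$. In the Gaussian model $T(v,v')$ and $\xi_2$ are independent, because $P_{v,v'}$ has no constant term. Both are Gaussian vectors with covariance operator of norm $O(1)$. For $P$ homogeneous of degree $d$ we have
\begin{equation}\label{euler}
\sum_{a,b}\partial_a\partial_b(z_az_bP)=(g+d)(g+d+1)P.
\end{equation}
Hence $|T(v,v')|^2$ and $|\xi_2|^2$ have means $g^2\|P_{v,v'}\|^2+O(g)$ and $g^2+g$. By Gaussian concentration they deviate from their means by $O(g\sqrt p)$ in $L^{2p}$. Conditioning on $\xi_2$ shows that $\langle T(v,v'),\xi_2\rangle$ is also $O(g\sqrt p)$ in $L^{2p}$. Thus $q(v,v')=O(\sqrt p/g)$ in $L^p$, uniformly in $v$ and $v'$.

The function $q^{p/2}$ is homogeneous of degree $p/2$ in each of $v,\bar v,v',\bar v'$. Such functions on the product of two unit spheres form a $U(g+1)^2$-invariant space of dimension $D=\binom{g+p/2}{p/2}^4\le(Cg/p)^{2p}$. Its reproducing kernel for the invariant probability measure equals $D$ on the diagonal. Therefore $\max|q|^p\le D\int|q|^p\,dv\,dv'$, as in Barvinok \cite{Bar02}. We obtain
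$$\E\max|q|^p\le(Cg/p)^{2p}\left((C\sqrt p/g)^p+2^{-g/2}\right)\le(C'g^{-1/5})^p.\qedhere$$
\end{proof}

The function $\beta$ depends only on $\xi_1,\dots,\xi_4$. It has Lipschitz constant $g^{O(1)}$ on the set where $V_1,\dots,V_4\le2$. Fix $0<c<1/4$ and convolve the indicator function of $\{\beta\le3c/2\}$ in these variables with a radial bump function of radius $g^{-C}$, for a large constant $C$. We obtain an invariant $C^2$ function $\chi_c$ with $0\le\chi_c\le1$, which is $1$ on $\{\beta\le c\}$ and is supported in $\{\beta\le2c\}$. By \eqref{fields}, its first and second derivatives along $A$ and the derivatives $\bar X_{ab}\chi_c$ are bounded by $g^{O(1)}N_c$, where
$$N_c=(1+V_0+\dots+V_6)\,1_{\{\beta>c\}}.$$

\begin{Lem}\label{goodtheta}
For fixed $0<c<1/4$ and $n\ge1$, both $\PP_\Theta(\beta>c)$ and $\E_\Theta N_c^n$ are negligible.
\end{Lem}
\begin{proof}
By Lemma \ref{heat}(b) and \eqref{meantheta}, every invariant $C^2$ function $h\ge0$ satisfies
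$$\E_\Theta h\le2(\E h^2)^{1/2}+4(\E|\Delta h|^2)^{1/2}.$$
For $h=(1+V_0+\dots+V_6)^{2n}$ the right hand side is $g^{O(1)}$ by Corollary \ref{transfer}. For $h=1-\chi_{c/2}$ it is negligible by Corollary \ref{transfer} and Lemma \ref{good}. This proves the first claim, and the Cauchy--Schwarz inequality gives the second.
\end{proof}

\subsection{Small singular values}
We fix $c=10^{-4}$ and put $\cW=\{\beta\le2c\}$. We write $\|\cdot\|_p$ for the norm of $L^p(\PP_\Theta)$.

\begin{Pro}\label{wegner}
For $0<t\le g$ we have $\|1_\cW\tr(B^*B+t)^{-1}\|_2=O((g/t)^{2/3})$.
\end{Pro}
\begin{proof}
Write $\xi_{ab}=\xi(z_az_b)$. Let $F_{ab}$ be bounded $C^1$ functions supported in $\{V_1\ge1/2\}$ with $\sum F_{ab}\bar\xi_{ab}=0$. We claim that
\begin{equation}\label{parts}
\E_\Theta\Bigl[V_1^{-1}\sum_{a,b}\bar X_{ab}(V_1F_{ab})\Bigr]=0
\end{equation}
whenever the integrand is integrable. Indeed, the field $\sum F_{ab}\bar X_{ab}$ annihilates $V_0$. If the $F_{ab}$ have compact support, the identity therefore holds with the measures $\sigma_\varepsilon$ of \eqref{sigmaeps} in place of $\sigma$, and we let $\varepsilon\to0$. In general we multiply by compactly supported cut-off functions tending to $1$ whose derivatives tend to $0$ uniformly. These exist because left-invariant metrics are complete.

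Put $\chi=\chi_{2c}$ and define the matrices
$$T_{ab}=X_{ab}B,\qquad M=|\xi_2|^{-2}\sum_{a,b}\bar\xi_{ab}T_{ab},\qquad S_{ab}=T_{ab}-\xi_{ab}M,$$
and $\Psi=B^*(BB^*+t)^{-1}$. Then $\sum S_{ab}\bar\xi_{ab}=0$. We apply \eqref{parts} to $F_{ab}=\chi^2\tr(S_{ab}\Psi)$; integrability will follow from the bounds below. This gives
\begin{equation}\label{SD}
\E_\Theta\Bigl[\chi^2\sum_{a,b}\tr(S_{ab}\bar X_{ab}\Psi)\Bigr]=-\E_\Theta\left[\chi\tr(Z\Psi)\right],
\end{equation}
where
$$Z=\chi V_1^{-1}\sum_{a,b}\bar X_{ab}(V_1S_{ab})+2\sum_{a,b}(\bar X_{ab}\chi)S_{ab}.$$
In the rest of the proof we work at points of $\Theta$ in the support of $\chi$. There $\xi_0=0$ and $|\xi_k|\asymp g^{k/2}$ for $1\le k\le4$. Hence $|B|=O(g)$, and the tensors $T=(T_{ab})$ and $S=(S_{ab})$ satisfy $|S|\le|T|=O(g^2)$.

We first bound $Z$. By \eqref{fields} and \eqref{euler} we have $|\sum\bar X_{ab}T_{ab}|=O(g^3)$. Since $\xi_0=0$, we have $\bar X_{ab}B=0$. Thus $\sum\bar X_{ab}(\xi_{ab}M)=\mathcal DM$ with $\mathcal D=\sum\xi_{ab}\bar X_{ab}$. Formula \eqref{fields} gives
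$$\mathcal D\xi_2=0,\qquad|\mathcal D\bar\xi_2|\le|\xi_2||\xi_4|=O(g^3),\qquad|\mathcal DT|=O(|\xi_2||B|)=O(g^2),$$
so $|\mathcal DM|=O(g^3)$. The matrix $(\bar X_{ab}V_1)$ has norm at most $|\xi_1||\xi_3|/g=O(g)$. The term of $Z$ containing $\bar X_{ab}\chi$ is negligible by Lemma \ref{goodtheta}. Altogether,
\begin{equation}\label{Zbound}
\|Z\|_{4/3}=O(g^3).
\end{equation}

Next, we bound the left hand side of \eqref{SD} from below. From $\bar X_{ab}B=0$ and $\bar X_{ab}B^*=T_{ab}^*$ we get
$$\bar X_{ab}\Psi=t(B^*B+t)^{-1}T_{ab}^*(BB^*+t)^{-1}.$$
In the sum over $a,b$ we may replace $T_{ab}^*$ by $S_{ab}^*$. Let $(e_i)$ be an orthonormal eigenbasis of $B^*B$ with eigenvalues $s_i^2$. As $B$ is symmetric, the $\bar e_i$ diagonalise $BB^*$, and
$$\sum_{a,b}\tr(S_{ab}\bar X_{ab}\Psi)=t\sum_{i,j}\frac{\sum_{a,b}|\tp e_iS_{ab}e_j|^2}{(s_i^2+t)(s_j^2+t)}.$$
For unit vectors $v,v'$, the matrix $(\tp vS_{ab}v')_{a,b}$ is the component of $T(v,v')$ orthogonal to $\xi_2$. Writing $\hat v=(v_1,\dots,v_g)$, we have $\|P_{v,v'}\|\ge|\hat v||\hat v'|$. Hence
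$$\sum_{a,b}|\tp vS_{ab}v'|^2=\frac{g^2}{V_2}\left(\|P_{v,v'}\|^2+q(v,v')\right)\ge\frac{g^2}{V_2}\left(|\hat v|^2|\hat v'|^2-4c\right).$$
If $|\hat v|<1/5$, then
$$|Bv|\ge|v_0\xi_1+\xi_2\hat v|\ge(0.9-\tfrac35)\sqrt g.$$
So $|\hat e_i|\ge1/5$ whenever $s_i^2\le g/100$. Let $m$ be the sum of $(s_i^2+t)^{-1}$ over these $i$. Since $5^{-4}>4c$, the left hand side of \eqref{SD} is at least $c'g^2t\|\chi m\|_2^2$ for an absolute constant $c'>0$.

Finally, $|\Psi|^2\le\tr(B^*B+t)^{-1}\le m+200$. By \eqref{SD}, \eqref{Zbound} and H\"older's inequality,
$$t\,\|\chi m\|_2^2=O\left(g\,(\|\chi m\|_2+200)^{1/2}\right).$$
For $t\le g$ this implies $\|\chi m\|_2=O((g/t)^{2/3})$. The proposition follows, as $\chi=1$ on $\cW$.
\end{proof}

\subsection{Asymptotics}
We can now compute the integrals that occur in Theorem \ref{main}.

\begin{Pro}\label{logdet}
In probability, $\int_\Theta W\,d\sigma=-g+o(g)$ and $\int_\Theta\log V_1\,d\sigma=o(1)$.
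\end{Pro}
\begin{proof}
We first integrate over $\cW$. For fixed $0<\varepsilon<1$ we have
$$0\le\log\det(B^*B/g+\varepsilon)-W=\int_0^{\varepsilon g}\tr(B^*B+t)^{-1}dt.$$
By Proposition \ref{wegner} its $\PP_\Theta$-integral over $\cW$ is $O(g\varepsilon^{1/3})$. On $\cW\cap\Theta$ the matrix $B$ has operator norm $O(\sqrt g)$, and it differs from $0\oplus\xi_2$ by a matrix of rank $2$. By Lemma \ref{goodtheta}, the function $\frac1g1_\cW\log\det(B^*B/g+\varepsilon)$ therefore converges to $\int\log(s+\varepsilon)d\mu_{\mathrm{MP}}$ in $L^1(\PP_\Theta)$. Letting $\varepsilon\to0$ afterwards, we get
\begin{equation}\label{onW}
\|1_\cW(W+g)\|_1=o(g).
\end{equation}

To treat the complement, put $\chi=\chi_c$, $W_\varepsilon=\log(e^W+\varepsilon)$ and $\phi_\varepsilon=(1-\chi)W_\varepsilon$. On $\Theta$, the function $e^W$ is a constant multiple of $\|\eta\|^2$. Hence $\Delta_\Theta W_\varepsilon\ge-(g+1)(g-1)$. Let $s$ be the least singular value of $B$. On $\cW\cap\Theta$, both $W_\varepsilon$ and its first derivatives along $A$ are bounded by $g^{O(1)}(1+s^{-1})$, uniformly in $\varepsilon$. As $\chi$ is supported in $\cW$, the product rule gives
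$$(\Delta_\Theta\phi_\varepsilon)_-\le\Xi:=g^{O(1)}N_c\,(1+1_\cW s^{-1}).$$
Proposition \ref{wegner} and Markov's inequality show that $\PP_\Theta(\cW\cap\{s\le r\})=O((gr)^{4/3})$ for $r\le1$. So $\|1_\cW s^{-1}\|_{5/4}=O(g)$. By Lemma \ref{goodtheta} and H\"older's inequality, $\E_\Theta\Xi$ is negligible.

Using also \eqref{meantheta}, we find a subset of $\cA_g$ of measure $1-o(1)$ on which $\Theta$ is smooth and
$$\vartheta\le g,\qquad\sigma(\beta>c)\le g^{-3},\qquad\int_\Theta\Xi\,d\sigma\le g^{-3}.$$
There Lemma \ref{heat}(c) gives $\int|\phi_\varepsilon|\,d\sigma\le4/g$. By Fatou's lemma, $\int(1-\chi)|W|\,d\sigma\le4/g$. Together with \eqref{onW} this proves the first claim.

For the second claim, Lemma \ref{goodtheta} gives $\|1_\cW\log V_1\|_1=o(1)$. The complement is treated in the same way, using $\Delta_\Theta\log V_1\ge-(g-1)$.
\end{proof}

The first step of the next proof is an instance of Stein's method for eigenfunctions, compare Meckes \cite{Mec09}.

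\begin{Pro}\label{Igamma}
In probability, $I=\gamma+o(1)$.
\end{Pro}
\begin{proof}
Put $U=\{V_1<1/2\}\subseteq A$. By Corollary \ref{transfer}, Lemma \ref{good} and \eqref{meantheta}, it suffices to consider a sequence of abelian varieties with $g\to\infty$, smooth $\Theta$ and
$$\vartheta\le g,\qquad\operatorname{vol}(U)\le g^{-4},\qquad\int_A|V_1-1|\,dx\to0.$$
Fix $\lambda>0$ and integrate \eqref{stein} with $s\Phi'(s)=1-e^{-\lambda s}$. We get
$$\lambda\int_AV_1e^{-\lambda V_0}dx=1-\int_Ae^{-\lambda V_0}dx.$$
Thus $\int e^{-\lambda V_0}dx\to1/(1+\lambda)$, and the law of $V_0$ converges to $e^{-s}ds$. The mean of $\log s$ under this law is $-\gamma$. It remains to show that $u=\log V_0$ is uniformly integrable.

For the positive part this follows from $\int V_0\,dx=1$. Since $\sigma_\varepsilon$ has mass at most $1$, the set $\{V_0\le\varepsilon\}\setminus U$ has volume at most $8\varepsilon$. So $u_-$ is uniformly integrable on $A\setminus U$, with integral at most $8$. By \eqref{PL} we have $u=p_1*u-g\int_0^1(p_t*\sigma-1)dt$. Now $p_1\le\vartheta$ and Lemma \ref{heat}(a) give
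$$\int_Uu_-\,dx\le\vartheta\operatorname{vol}(U)\Bigl(8+\int_Uu_-\,dx\Bigr)+2g\left(\vartheta\operatorname{vol}(U)\right)^{1/2}.$$
Hence $\int_Uu_-\,dx\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
Almost surely $\Theta$ is smooth, so that $(A,\Theta)$ is indecomposable and $\deg\cG=g!$. By \eqref{energy} and \eqref{translate},
\begin{align*}
\cE&=\gamma-I+\frac{\log g}{g-1}-\int_\Theta\log V_1\,d\sigma,\\
\cK&=(g+1)\int_\Theta\log V_1\,d\sigma-\int_\Theta W\,d\sigma.
\end{align*}
Propositions \ref{logdet} and \ref{Igamma} give the claims on $I$, $\cE$ and $\cK$. Further,
$$\log(d_g/g!)=-g\log g+(2\log2\pi-\gamma)g+O(\log g).$$
The formula for $\delta$ now follows from Theorem \ref{main}, and the formula for $\varphi$ from \eqref{wilms}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGZ10} Anderson, G. W.; Guionnet, A.; Zeitouni, O.: \emph{An introduction to random matrices}. Cambridge University Press (2010).
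\bibitem{AM67} Andreotti, A.; Mayer, A. L.: \emph{On period relations for abelian integrals on algebraic curves}. Ann. Scuola Norm. Sup. Pisa {\bf 21}, 189--238 (1967).
\bibitem{Bar02} Barvinok, A.: \emph{Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits}. Found. Comput. Math. {\bf 2}, 393--412 (2002).
\bibitem{CLY84} Cheng, S.-Y.; Li, P.; Yau, S.-T.: \emph{Heat equations on minimal submanifolds and their applications}. Amer. J. Math. {\bf 106}, 1033--1065 (1984).
\bibitem{CGS17} Codogni, G.; Grushevsky, S.; Sernesi, E.: \emph{The degree of the Gauss map of the theta divisor}. Algebra Number Theory {\bf 11}, 983--1001 (2017).
\bibitem{CK22} Codogni, G.; Kr\"amer, T.: \emph{Semicontinuity of Gauss maps and the Schottky problem}. Math. Ann. {\bf 382}, 607--630 (2022).
\bibitem{Fal84} Faltings, G.: \emph{Calculus on arithmetic surfaces}. Ann. of Math. {\bf 119}, 387--424 (1984).
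\bibitem{Fol89} Folland, G. B.: \emph{Harmonic analysis in phase space}. Princeton University Press (1989).
\bibitem{GMO26} Griffin, J.; Marklof, J.; Osman, T.: \emph{Limit laws for Siegel theta sums}. Preprint, arXiv:2611.34514 (2026).
\bibitem{HT84} Harris, J.; Tu, L. W.: \emph{On symmetric and skew-symmetric determinantal varieties}. Topology {\bf 23}, 71--84 (1984).
\bibitem{dJo10} de Jong, R.: \emph{Theta functions on the theta divisor}. Rocky Mountain J. Math. {\bf 40}, 155--176 (2010).
\bibitem{JKSS26} Jorgenson, J.; Kramer, J.; Smajlovi\'c, L.; Spilioti, P.: \emph{Deterministic and probabilistic asymptotics for Faltings's delta function}. Preprint, arXiv:2612.21972 (2026).
\bibitem{Kla18} Klartag, B.: \emph{Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets}. J. Geom. Anal. {\bf 28}, 2008--2027 (2018).
\bibitem{KM96} Kleinbock, D. Y.; Margulis, G. A.: \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}. Amer. Math. Soc. Transl. Ser. 2 {\bf 171}, 141--172 (1996).
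\bibitem{Lan88} Lang, S.: \emph{Introduction to Arakelov theory}. Springer, New York (1988).
\bibitem{Mec09} Meckes, E.: \emph{On the approximate normality of eigenfunctions of the Laplacian}. Trans. Amer. Math. Soc. {\bf 361}, 5377--5399 (2009).
\bibitem{Mum91} Mumford, D.: \emph{Tata Lectures on Theta III}. With M. Nori and P. Norman. Birkh\"auser (1991).
\bibitem{Sch68} Schmidt, W. M.: \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}. Duke Math. J. {\bf 35}, 327--339 (1968).
\bibitem{Ver01} Verra, A.: \emph{The degree of the Gauss map for a general Prym theta-divisor}. J. Algebraic Geom. {\bf 10}, 219--246 (2001).
\bibitem{Wei65} Weil, A.: \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}. Acta Math. {\bf 113}, 1--87 (1965).
\bibitem{Wil17} Wilms, R.: \emph{New explicit formulas for Faltings' delta-invariant}. Invent. Math. {\bf 209}, 481--539 (2017).
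\bibitem{Wil26} Wilms, R.: \emph{A uniform lower bound for the Zhang--Kawazumi invariant and applications to the Bogomolov conjecture}. Preprint, arXiv:2609.35736 (2026).
\bibitem{YYZ26} Yu, J.; Yuan, X.; Zhou, S.: \emph{Quantitativity on the number of rational points in the Mordell conjecture}. Preprint, arXiv:2602.01820 (2026).
\end{thebibliography}
\end{document}
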